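\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\h}{\mathsf h}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\title[Free Fermions in Arbitrary Regions]{Entanglement of Free Fermions in Arbitrary Regions: Widom's Formula with an Area-Law Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
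We study the entanglement entropy of a finite region in the ground state of free fermions on $\Z^d$. For finite-range hopping and a regular Fermi level, we show that it differs from $\pi^2/3$ times the variance of the particle number by at most a constant times the number of boundary edges. Nothing is assumed about the region. For dilated domains this gives Widom's formula with remainder $O(L^{d-1})$. In dimension one the bound is also uniform in the Fermi sea, and we prove the conjecture of Ares, Esteve and Falceto on principal minors of Toeplitz matrices with jump singularities. The latter yields the entropy of several blocks up to $o(1)$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The Fermi gas is the basic example of a ground state whose entanglement exceeds the area law. To define it on the lattice, let $\T^d=\R^d/2\pi\Z^d$. For a bounded function $a$ on $\T^d$ with Fourier coefficients $\hat a(h)$, and a finite set $X\subset\Z^d$, put
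\[
T_X(a):=\big(\hat a(x-y)\big)_{x,y\in X},\qquad D_X(a):=\det T_X(a).
\]
The state in which the momenta in a \emph{Fermi sea} $\Gamma\subset\T^d$ are occupied has correlation matrix $T=T_X(1_\Gamma)$ in $X$. The number $N_X$ of particles in $X$ satisfies $\mathbb E e^{sN_X}=\det(1-T+e^sT)=D_X(e^{s1_\Gamma})$. Its variance and the \emph{entanglement entropy} of $X$ are
\[
V(X):=\tr T(1-T),\qquad S(X):=\tr\h(T),\qquad \h(\lambda):=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda).
\]

For the dilates $X_L=L\Omega\cap\Z^d$ of a domain $\Omega$, the entropy grows like $L^{d-1}\log L$ \cite{Wolf,GK}. Gioev and Klich \cite{GK} related the coefficient to a conjecture of Widom \cite{Widom}, which predicts the leading term
\begin{equation}\label{widom}
\frac1{12}\Big(\frac L{2\pi}\Big)^{d-1}\log L\int_{\partial\Omega}\int_{\partial\Gamma}|n\cdot\nu|\,d\sigma\,d\sigma ,
\end{equation}
where $n$ and $\nu$ are unit normals. This is $\pi^2/3$ times the leading term of the variance, see \cite{HLS,CMV}. In the continuum, Widom's conjecture was proved by Sobolev \cite{Sobolev}, and the entropy formula by Leschke, Sobolev and Spitzer \cite{LSS}, with remainder $o(L^{d-1}\log L)$. The case $d=1$ goes back to Landau and Widom \cite{LW}. Recent work treats trapped fermions \cite{DL,MZ} and rough test functions \cite{KDL}. All these results concern a fixed domain in a scaling limit. We know of no published proof that the remainder obeys the area law when the Fermi surface is curved, or of a version of the formula that holds uniformly in the region.

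Our main result provides both, under the following assumptions on the Fermi sea.

\medskip\noindent\textbf{Assumption 1: Finite-range hopping.} We have $\Gamma=\{H<0\}$ for a real trigonometric polynomial $H$.

\medskip\noindent\textbf{Assumption 2: Regular Fermi level.} The gradient of $H$ does not vanish on $\{H=0\}$.

\medskip
No convexity or curvature of the Fermi surface is required. Let $|\partial X|$ be the number of edges of $\Z^d$ between $X$ and its complement. In dimension one, the maximal intervals contained in $X$ are called its \emph{blocks}. To measure the deviation of $N_X$ from a Gaussian variable, set
\[
\mathcal R_X(s):=\log\mathbb E e^{s(N_X-\mathbb EN_X)}-\frac{s^2}2V(X),\qquad s\in\R .
\]

\begin{thm}\label{main}\noindent
\begin{enumerate}
\item Let $d\ge2$ and let Assumptions 1 and 2 hold. There is a constant $C=C(H)$ such that for every finite $X\subset\Z^d$ and every $s\in\R$
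\[
\Big|S(X)-\frac{\pi^2}3V(X)\Big|\le C|\partial X|,\qquad |\mathcal R_X(s)|\le C|\partial X|\,s^2e^{|s|/2}.
\]
\item Let $d=1$. There is an absolute constant $C$ such that for every union $\Gamma$ of $m$ arcs, every $X$ with $p$ blocks and every $s\in\R$
\[
\Big|S(X)-\frac{\pi^2}3V(X)\Big|\le Cpm,\qquad |\mathcal R_X(s)|\le Cpm\,s^2\log(2+|s|).
\]
\end{enumerate}
\end{thm}

\begin{remark}\noindent
\begin{enumerate}
\item The region may be disconnected, thin or fractal. Its entropy is determined up to the area law by the explicit sum
\begin{equation}\label{var}
V(X)=\sum_{h\in\Z^d}|\widehat{1_\Gamma}(h)|^2\,|(X+h)\setminus X| .
\end{equation}
\item The order of the entropy error cannot be improved in general. If $X$ consists of distant single sites and $\varrho$ is the density, the error per site tends to $\h(\varrho)-\frac{\pi^2}3\varrho(1-\varrho)$. In part (2), take $\Gamma=\{\sin m\theta>0\}$ and $X=\Z\cap\bigcup_{j=0}^{p-1}[2jm,2jm+m)$. Then $T=\frac12\mathrm{Id}$ and the error equals $pm(\log2-\pi^2/12)$.
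\item For $p=1$, part (2) is a statement on Toeplitz determinants with merging jumps. Fahs \cite{Fahs} proved uniform asymptotics up to $O(1)$ for a fixed number of more general singularities. Here the dependence on that number is linear, and the index set is arbitrary.
\item We do not treat critical Fermi levels or the continuum gas.
\end{enumerate}
\end{remark}

\subsection*{Widom's formula and the eigenvalue distribution}
For dilated domains the sum \eqref{var} is easy to evaluate.

\begin{cor}\label{corW}
Let $d\ge2$, let Assumptions 1 and 2 hold, and let $\Omega\subset\R^d$ be a bounded $C^2$ domain or a convex polytope. Then $S(L\Omega\cap\Z^d)$ equals \eqref{widom} up to $O(L^{d-1})$ as $L\to\infty$.
\end{cor}

The Landau--Widom law for the eigenvalues holds under a single condition on the regions, which need not converge to any shape.

\begin{cor}\label{corLW}
Consider a sequence of regions with $V(X)/|\partial X|\to\infty$ in case (1) of Theorem \ref{main}, or a sequence of pairs $(X,\Gamma)$ with $V(X)/(pm)\to\infty$ in case (2). Then $S(X)/V(X)\to\pi^2/3$, and for $0<\alpha<\beta<1$
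\[
\frac{\#\{\text{eigenvalues of }T_X(1_\Gamma)\text{ in }[\alpha,\beta]\}}{V(X)}\to\log\frac{\beta(1-\alpha)}{\alpha(1-\beta)} .
\]
\end{cor}

\subsection*{Several blocks in dimension one}
For $d=1$ we can also identify the area-law term. Write $X=\Z\cap\bigcup_{i=1}^p[x_{2i-1},x_{2i})$ with integers $x_1<\dots<x_{2p}$, and put
\[
\epsilon_j:=(-1)^{j+1},\qquad \ell(X):=\min_j(x_{j+1}-x_j),\qquad \Lambda(X):=-\sum_{i<j}\epsilon_i\epsilon_j\log(x_j-x_i).
\]
Let $\psi$ be the sawtooth, $\psi(\theta)=\theta-\pi$ for $0<\theta<2\pi$. We consider symbols
\begin{equation}\label{symbol}
a(\theta)=\exp\Big(b(\theta)+i\sum_{r=1}^m\beta_r\psi(\theta-\theta_r)\Big),\qquad|\operatorname{Re}\beta_r|<\tfrac12,
\end{equation}
with distinct $\theta_r\in\T$ and a continuous, piecewise $C^2$ function $b$. These are exactly the piecewise $C^2$ symbols with invertible Toeplitz operator on $\ell^2(\mathbb N)$, see \cite{BS}.

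For $p=1$ the asymptotics of $D_X(a)$ is a classical case of the Fisher--Hartwig formula, see \cite{FH,BW,DIK}. It gives the entropy of one block \cite{JK}. For several blocks $T_X(a)$ is no longer a Toeplitz matrix. Ares, Esteve and Falceto \cite[Section V]{AEF} conjectured on numerical evidence that its determinant is asymptotically a product of powers of one-block determinants. The case of two blocks separated by one site was solved in \cite{BGI}.

\begin{thm}\label{blocks}
Let $a$ be as in \eqref{symbol}. There is a constant $E(a)\ne0$ such that for every fixed $p$, as $\ell(X)\to\infty$,
\[
D_X(a)\sim E(a)^p\exp\Big(\hat b(0)|X|-\Lambda(X)\sum_r\beta_r^2\Big)\sim\prod_{i<j}D_{[x_i,x_j)}(a)^{-\epsilon_i\epsilon_j}.
\]
\end{thm}

No relation between the lengths of the blocks and gaps is required. Taking $p=1$ shows that $E(a)$ is the usual Fisher--Hartwig constant. The product formula does not extend to symbols with zeros: for $a=2-2\cos\theta$ one has $D_X(a)=\prod_i(x_{2i}-x_{2i-1}+1)$, which does not depend on the gaps.

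\begin{cor}\label{corB}
Let $g:\T\to[0,1]$ be a step function. There are constants $B(g)$ and $\Upsilon(g)$ such that for every fixed $p$, as $\ell(X)\to\infty$,
\[
\tr\h(T_X(g))=\frac{|X|}{2\pi}\int_\T\h(g)\,d\theta+B(g)\Lambda(X)+p\,\Upsilon(g)+o(1).
\]
If $g$ is the indicator of $m$ separated arcs, then $B(g)=m/3$.
\end{cor}

This is the entropy formula proposed in \cite{AEF}. It is the lattice form of a formula of Casini, Fosco and Huerta \cite{CFH}, which was proved for chiral fermions in the continuum by Longo and Xu \cite{LX}.

\medskip
The paper is structured as follows. In Section \ref{prelim} we view $D_X(e^W)$ as an exponential moment of a determinantal process in momentum space and bound its covariances. Section \ref{one} proves Theorem \ref{main} for $d=1$, starting from an exact formula for a single jump. Section \ref{high} reduces $d\ge2$ to $d=1$. The error of this reduction is only logarithmically small on each range of scales, but a doubly exponential sequence of scales makes the errors summable. Theorem \ref{blocks} and the corollaries are proved in Section \ref{rest}.

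\section{Preliminaries}\label{prelim}

All functions $W,U,U'$ on the torus in Sections \ref{prelim}--\ref{high} are real and bounded. We write $A\lesssim B$ for $A\le CB$, where $C$ never depends on $X$ or $s$.

We first recall how the entropy is recovered from the counting statistics, following Klich and Levitov \cite{KL}. For $\lambda\in[0,1]$,
\begin{equation}\label{rep}
\h(\lambda)=\int_\R\frac{\log(1-\lambda+\lambda e^s)-\lambda s}{4\sinh^2(s/2)}\,ds .
\end{equation}
Indeed, both sides are continuous, vanish at $0$ and $1$, and have second derivative $-1/(\lambda(1-\lambda))$. Since $\int_\R s^2/(8\sinh^2(s/2))\,ds=\pi^2/3$, we get
\[
S(X)-\frac{\pi^2}3V(X)=\int_\R\frac{\mathcal R_X(s)}{4\sinh^2(s/2)}\,ds .
\]
So in Theorem \ref{main} it suffices to prove the bounds on $\mathcal R_X$.

Let $K_W$ be the orthogonal projection of $L^2(\T^d)$ onto
\[
\mathcal H_W:=\operatorname{span}\{e^{W(\theta)/2}e^{ix\cdot\theta}:x\in X\}.
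\]
Let $\mu_W$ be the symmetric measure $|K_W(\theta,\varphi)|^2d\theta\,d\varphi$, where Haar measure is normalized. With $\Delta U:=U(\theta)-U(\varphi)$ we define
\[
\Cov_W(U,U'):=\frac12\int\Delta U\,\Delta U'\,d\mu_W,\qquad \Var_W(U):=\Cov_W(U,U)=\|(1-K_W)UK_W\|_{\rm HS}^2 .
\]
Differentiating the Gram determinant $D_X(e^W)$ shows that the derivative of $\log D_X(e^W)$ in direction $U$ is $\tr K_WU$. The second derivative in directions $U,U'$ is $\tr K_WUU'-\tr K_WUK_WU'=\Cov_W(U,U')$. The central object is the Taylor remainder
\[
\E_X(W):=\log D_X(e^W)-|X|\hat W(0)-\tfrac12\Var_0(W),
\]
for which $\mathcal R_X(s)=\E_X(s1_\Gamma)$. It is unchanged if $W$ is translated or a constant is added to $W$, and it is continuous under bounded a.e.\ convergence. We have $|\E_X(U)|\le\sup_W\Var_W(U)$ and
\begin{multline}\label{mixed}
\E_X(W+U+U')-\E_X(W+U)-\E_X(W+U')+\E_X(W)\\
=\int_0^1\!\!\int_0^1\big(\Cov_{W+tU+t'U'}(U,U')-\Cov_0(U,U')\big)\,dt\,dt'.
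\end{multline}

If $W(\theta)=w(M\theta)$ for an integer $M\geq1$, then $T_X(e^{sW})$ is block diagonal for all $s$. Hence
\begin{equation}\label{split}
\E_X(W)=\sum_{r\in\{0,\dots,M-1\}^d}\E_{\{x\,:\,Mx+r\in X\}}(w).
\end{equation}
Likewise, if $W(\theta)=w(q\cdot\theta)$ for a primitive $q\in\Z^d$, then $\E_X(W)$ is the sum of the one-dimensional quantities $\E_Y(w)$ over the intersections $Y$ of $X$ with the lines $x+\Z q$.

We need two kinds of covariance bounds. The first is sensitive to the size of the functions but loses an exponential factor. We write $\osc W=\sup W-\inf W$.

\begin{lemma}\label{compare}\noindent
\begin{enumerate}
\item $\Var_W(U)\le e^{\osc W}\Var_0(U)$.
\item $|\Cov_0(U,U')|\lesssim|\partial X|\,\|U\|_2\|\nabla U'\|_2$.
\item If $|U|,|U'|\le|s|/2$, then
\[
|\E_X(U)-\E_X(U')|\le2e^{|s|}\max\big(\Var_0U,\Var_0U'\big)^{1/2}\Var_0(U-U')^{1/2}.
\]
\item If $\chi=1$ where $U\neq0$ and $\chi=0$ where $U'\neq0$, then
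\[
|\Cov_W(U,U')|\le\|U\|_\infty\|U'\|_\infty e^{\osc W}\Var_0(\chi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mathcal H_W=e^{W/2}\mathcal H_0$, we have
\[
(1-K_W)UK_W=(1-K_W)e^{W/2}\,(1-K_0)UK_0\,e^{-W/2}K_W,
\]
which gives (1). In the Fourier basis $\Cov_0(U,U')=\sum_h\operatorname{Re}\big(\hat U(h)\overline{\hat U'(h)}\big)|(X+h)\setminus X|$, and $|(X+h)\setminus X|\le\|h\|_1|\partial X|$. The Cauchy--Schwarz inequality gives (2).

For (3), let $U_u=U'+u(U-U')$. The $u$-derivative of $\E_X(U_u)$ is
\[
\int_0^1\big(\Cov_{tU_u}(U_u,U-U')-\Cov_0(U_u,U-U')\big)\,dt,
\]
and we apply Cauchy--Schwarz and (1). In (4) we have $\Cov_W(U,U')=-\int U(\theta)U'(\varphi)\,d\mu_W$, and $\mu_W(\{U\ne0\}\times\{U'\ne0\})\le\Var_W(\chi)$.
\end{proof}

The second bound holds for all $W$ with the same constant. It extends the usual Christoffel--Darboux bound on the variance in orthogonal polynomial ensembles, see e.g.\ \cite{BD}. The use of rational functions is familiar from matrices of low displacement rank \cite{BT}.

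\begin{lemma}\label{rank}
Let $f,g$ be trigonometric polynomials with frequencies in $F\subset\Z^d$ such that $|f|=|g|>0$ on $\T^d$. Then for every $W$
\[
\int|\Delta(f/g)|^2\,d\mu_W\le2\,\#\{x\in X:x+F\not\subset X\}.
\]
\end{lemma}

\begin{proof}
Let $u$ be the unitary operator of multiplication by $f/g$. The integral equals
\[
\|uK_Wu^*-K_W\|_{\rm HS}^2=2|X|-2\tr K_WuK_Wu^*\le2|X|-2\dim(\mathcal H_W\cap u\mathcal H_W).
\]
Let $\mathcal H'$ be spanned by the functions $e^{W/2}e^{ix\cdot\theta}$ with $x\in X$ and $x+F\subset X$. Both $f\mathcal H'$ and $g\mathcal H'$ lie in $\mathcal H_W$, and $f\mathcal H'=u\,g\mathcal H'$. So the intersection has dimension at least $\dim\mathcal H'$.
\end{proof}

\section{Proof of Theorem \ref{main} for $d=1$}\label{one}

In this section $X\subset\Z$ has $p$ blocks, $|\theta-\varphi|$ is the distance on the circle, and $\omega(s):=s^2\log(2+|s|)$.

For $\alpha\in\T$ and $0<\delta\le\pi$, apply Lemma \ref{rank} to $f=e^{i\theta}-w$ and $g=1-\bar we^{i\theta}$, where $w=(1-\delta/4)e^{i\alpha}$. We have
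\[
|\Delta(f/g)|=\frac{(1-|w|^2)\,|e^{i\theta}-e^{i\varphi}|}{|e^{i\theta}-w|\,|e^{i\varphi}-w|},
\]
and $|e^{i\theta}-w|$ is comparable to $\delta+|\theta-\alpha|$. Hence, for every $W$,
\begin{equation}\label{scale}
\int_{|\theta-\alpha|\le\delta}\min\Big(1,\frac{|\theta-\varphi|}\delta\Big)^2d\mu_W\lesssim p .
\end{equation}
Taking $\delta=\pi$, and summing over $\delta=2^{-k}\pi$, respectively, we obtain
\begin{equation}\label{straddle}
\int|\theta-\varphi|^2d\mu_W\lesssim p,\qquad\int_{|\theta-\alpha|\le|\theta-\varphi|}|\theta-\varphi|\,d\mu_W\lesssim p .
\end{equation}

\subsection{Separated jumps}
For a pure jump the Toeplitz matrix is a Cauchy matrix, as was already used in \cite{FH}. So are all its principal submatrices.

\begin{lemma}\label{cauchy}
For $|\operatorname{Re}\beta|<\frac12$ and every finite $X\subset\Z$,
\[
D_X(e^{i\beta\psi})=\exp\Big(\frac12\sum_{x\in X,\,y\notin X}\log\Big(1-\frac{\beta^2}{(x-y)^2}\Big)\Big).
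\]
\end{lemma}

\begin{proof}
Let $\beta\ne0$. The $k$-th Fourier coefficient of $e^{i\beta\psi}$ is $\sin(\pi\beta)/(\pi(\beta-k))$. By Cauchy's formula,
\[
D_X(e^{i\beta\psi})=\Big(\frac{\sin\pi\beta}{\pi\beta}\Big)^{|X|}\prod_{x,y\in X,\ x<y}\Big(1-\frac{\beta^2}{(x-y)^2}\Big)^{-1}.
\]
Now insert Euler's product for the sine.
\end{proof}

\begin{lemma}\label{separated}
Let $W=L+\sum_{r=1}^my_r\psi(\cdot-\theta_r)$, where $\Lip L\le|s|$, $|y_r|\le|s|$, and the $\theta_r$ have mutual distances at least $\eta>0$. Then $|\E_X(W)|\le C(m,\eta)\,p\,\omega(s)$.
\end{lemma}

\begin{proof}
At most $2pk$ pairs $x\in X$, $x'\notin X$ have $|x-x'|=k$. So Lemma \ref{cauchy} with $i\beta=y\in\R$ gives
\[
|\E_X(y\psi)|\le p\sum_{k\ge1}k\Big(\frac{y^2}{k^2}-\log\Big(1+\frac{y^2}{k^2}\Big)\Big)\le p\sum_{k\ge1}\min\Big(\frac{y^2}k,\frac{y^4}{k^3}\Big)\lesssim p\,\omega(y).
\]
By \eqref{straddle}, $|\E_X(L)|\lesssim ps^2$. Next,
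\[
|\Delta\psi(\cdot-\theta_r)|\le|\theta-\varphi|+2\pi\,1_{\{|\theta-\theta_r|\le|\theta-\varphi|\}},
\]
and two of these indicators can be nonzero together only if $|\theta-\varphi|\ge\eta/2$. By \eqref{straddle}, the covariance of two different summands of $W$ is therefore at most $C(\eta)ps^2$, for every weight. We add the summands one at a time using \eqref{mixed}.
\end{proof}

\subsection{Jumps on small scales}
We pass to small scales by repeating a small profile periodically.

\begin{prop}\label{small}
Let $Z:\R\to\R$ vanish outside $[-1,1]$ and be piecewise Lipschitz with finitely many pieces. For $0<\delta\le\pi/2$, regard $Z(\cdot/\delta)$ as a function on $\T=[-\pi,\pi)$. Then $|\E_X(sZ(\cdot/\delta))|\le C(Z)\,p\,\omega(s)$.
\end{prop}

\begin{proof}
For $\pi/4\le\delta\le\pi/2$ this follows from Lemma \ref{separated}. In general let $M=\lfloor\pi/(2\delta)\rfloor$, $w=sZ(\cdot/(M\delta))$ and $W(\theta)=w(M\theta)$. Each set on the right of \eqref{split} has at most $p$ blocks, and $\pi/4\le M\delta\le\pi/2$. So $|\E_X(W)|\lesssim Mp\,\omega(s)$.

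On the other hand, $W$ is the sum of $M$ translates of $sZ(\cdot/\delta)$, whose supports have mutual distances at least $2\delta$. By \eqref{scale}, the covariance of one translate with any sum of the others is $O(ps^2)$ for every weight. By \eqref{mixed} and translation invariance,
\[
\E_X(W)=M\,\E_X(sZ(\cdot/\delta))+O(Mps^2).
\]
Dividing by $M$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
If $\Gamma$ is one arc, we may pass to its complement and assume that its length is at most $\pi$. Then Proposition \ref{small} applies with $Z=1_{[-1,1]}$.

Let now $\Gamma$ consist of $m\ge2$ separated arcs, and let $I$ be the shortest of the $2m$ arcs and gaps. Then $1_\Gamma=1_{\Gamma'}\pm1_I$, where $\Gamma'$ has $m-1$ arcs and $1_{\Gamma'}$ is constant within distance $|I|$ of $I$. By \eqref{scale}, $|\Cov_W(1_I,1_{\Gamma'})|\lesssim p$ for all $W$. Hence \eqref{mixed} and the case of one arc give
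\[
\E_X(s1_\Gamma)=\E_X(s1_{\Gamma'})+O(p\,\omega(s))
\]
with an absolute constant. The claim follows by induction.
\end{proof}

For the next section we record one more consequence. Let $\zeta(t)$ equal $1$ for $|t|\le\frac12$, equal $0$ for $|t|\ge1$, and be linear in between. Put
\[
Z_\tau(t):=\tfrac12\sgn(t)\,\zeta(t/\tau).
\]
For $0<\tau'<\tau\le\pi/2$ we have
\begin{equation}\label{annulus}
|\E_X(s(Z_\tau-Z_{\tau'}))|\lesssim p\,\omega(s).
\end{equation}
Indeed, Proposition \ref{small} applies to $Z_\tau$ and $Z_{\tau'}$. The product $\Delta Z_{\tau'}\,\Delta(Z_\tau-Z_{\tau'})$ vanishes unless one of the two points lies in $[-\tau',\tau']$ and one lies outside $[-\tau'/2,\tau'/2]$. In that case both factors are $O(\min(1,|\theta-\varphi|/\tau'))$. So \eqref{scale} and \eqref{mixed} give \eqref{annulus}.

\section{Proof of Theorem \ref{main} for $d\ge2$}\label{high}

Throughout this section $X$ and $s$ are fixed, and
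\[
P:=|\partial X|,\qquad\Theta:=s^2e^{|s|}P .
\]

\subsection{Refinement of the lattice and preparations}
We will compare the Fermi surface with closed hyperplanes of rational direction. To make room for these, we work on the large torus $\T_M:=\R^d/2\pi M\Z^d$, where the integer $M$ is chosen at the end. Let $X^M:=MX+\{0,\dots,M-1\}^d$, so that $|\partial X^M|=M^{d-1}P$. For $U$ on $\T_M$ we write $\E(U):=\E_{X^M}(U(M\,\cdot))$, and we rescale $\Cov$ and $\Var$ in the same way.

Using Lebesgue measure on $\T_M$, Lemma \ref{compare} (2) becomes
\begin{equation}\label{basic}
|\Cov_0(U,U')|\lesssim P\|U\|_2\|\nabla U'\|_2,\qquad\text{so}\quad\Var_0(U)\lesssim P\,|\supp U|\,\|U\|_\infty\Lip U,
\end{equation}
uniformly in $M$. By \eqref{split},
\begin{equation}\label{periodic}
\E(U)=M^d\E_X(U)\qquad\text{if $U$ is $2\pi\Z^d$-periodic.}
\end{equation}

Fix a small $c>0$. We call $G:\T_M\to\R$ \emph{admissible} if, on the $c$-neighborhood of $\{|G|\le c\}$, it is smooth with $c\le|\nabla G|\le1/c$ and $|\nabla^2G|\le1/c$. Let $\Sigma=\Sigma_G$ be its zero set and $|\Sigma|$ the area of that set. In the next two subsections all constants depend only on $d$ and $c$.

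The flow of $\nabla G/|\nabla G|^2$ parametrizes $\{|G|\le c\}$ by pairs $(\theta_0,u)\in\Sigma\times[-c,c]$. The corresponding point $y$ satisfies
\begin{equation}\label{coords}
G(y)=u,\qquad|y-\theta_0|\lesssim|u|,\qquad dy=\frac{1+O(|u|)}{|\nabla G(\theta_0)|}\,d\sigma(\theta_0)\,du .
\end{equation}
In particular the layer $\{|G|\le t\}$ has volume $O(t|\Sigma|)$ for $t\le c$. Its intersection with a cube of small side $\rho$ has volume $O(t\rho^{d-1})$.

The source of smallness is that a thin layer can be cut off at a logarithmically small cost.

\begin{lemma}\label{logcut}
Let $0<4\tau\le\tau'\le c$. Let $0\le\kappa\le1$ satisfy $\Lip\kappa\lesssim1/\tau'$ and $|\supp\kappa\cap\{|G|\le t\}|\lesssim At$ for $t\le\tau'$. Then there is a function $\chi$ that equals $\kappa$ on $\{|G|\le\tau\}$, vanishes where $\kappa=0$ or $|G|\ge\tau'$, and satisfies $\Var_0(\chi)\lesssim PA/\log(\tau'/\tau)$.
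\end{lemma}

\begin{proof}
Let $J=\lfloor\log_2(\tau'/\tau)\rfloor$, $U_i=\kappa\,\zeta(G/(2^i\tau))$ and $\chi=J^{-1}\sum_{i=1}^JU_i$. We have $\|U_i\|_2^2\lesssim A2^i\tau$ and $\|\nabla U_i\|_2^2\lesssim A/(2^i\tau)$. By \eqref{basic}, $|\Cov_0(U_i,U_l)|\lesssim PA\,2^{-|i-l|/2}$. Summing gives $\Var_0(\chi)\lesssim PA/J$.
\end{proof}

\subsection{Local analysis on one range of scales}

\begin{prop}\label{local}
Let $\tau$ be small. Let $B:\R\to[-\frac12,\frac12]$ vanish outside $[-\tau,\tau]$ and satisfy $\Lip B\le\tau^{-1.01}$. There is a function $e_B$ on $\R^d\setminus\{0\}$, depending on $X,M,s,\tau$ but not on $G$, with the following property. For every admissible $G$ and every measurable $v:\Sigma\to\R^d$ with $|v-\nabla G|\le\tau^{3/4}$,
\[
\Big|\E(sB(G))-\int_\Sigma e_B(v)\,d\sigma\Big|\lesssim\frac{\Theta|\Sigma|}{\log(1/\tau)} .
\]
\end{prop}

\begin{proof}
Let $\rho=2\pi/\lceil\tau^{-3/4}\rceil$ and $\delta=\tau^{7/8}$. Choose $0\le\chi\le1$ with $\Lip\chi\lesssim1/\delta$ that equals $1$ for $\|\theta\|_\infty\le\rho/2-2\delta$ and $0$ for $\|\theta\|_\infty\ge\rho/2-\delta$. We define
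\[
e_B(v):=\frac1{\rho^d|v|}\int_\R\E\big(\theta\mapsto s\chi(\theta)B(u+v\cdot\theta)\big)\,du .
\]
Put $U=sB(G)$. Tile $\T_M$ by the cubes of side $\rho$ centered at the points $y$ of a uniformly random translate of $\rho\Z^d$, and let $\chi_y=\chi(\cdot-y)$. All functions to which we apply $\E$ below are bounded by $|s|/2$.

\smallskip\noindent\textbf{Removing the walls of the cubes.}
Let $r=1-\sum_y\chi_y$. A given point lies in $\supp r$ with probability $O(\delta/\rho)=O(\tau^{1/8})$. By \eqref{basic}, the functions $U$ and $U(1-r)$ have variance $O(s^2P|\Sigma|\tau^{-0.01})$. The mean of $\Var_0(Ur)$ over the tiling is $O(s^2P|\Sigma|\tau^{1/8-0.01})$. By Lemma \ref{compare} (3), the mean of $|\E(U)-\E(\sum_yU\chi_y)|$ is $O(\Theta|\Sigma|\tau^{0.05})$.

\smallskip\noindent\textbf{Separating the cubes.}
Fix the tiling. The cubes with $U\chi_y\ne0$ lie in a layer $\{|G|\lesssim\rho\}$, so there are $O(|\Sigma|\rho^{1-d})$ of them. For each, take $\kappa$ equal to $1$ on $\supp\chi_y$ and to $0$ outside the cube, with $\Lip\kappa\lesssim1/\delta$. Lemma \ref{logcut} with $\tau'=\delta$ and $A=\rho^{d-1}$ yields a function that equals $1$ where $U\chi_y\ne0$, vanishes on all other cubes, and has variance $O(P\rho^{d-1}/\log(1/\tau))$. We split off the cubes one at a time by \eqref{mixed} and Lemma \ref{compare} (4), and get
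\[
\E\Big(\sum_yU\chi_y\Big)=\sum_y\E(U\chi_y)+O\Big(\frac{\Theta|\Sigma|}{\log(1/\tau)}\Big).
\]
Averaging over the tiling and using translation invariance,
\begin{equation}\label{average}
\E(U)=\rho^{-d}\int_{\T_M}\E\big(s\chi B(G(y+\cdot))\big)\,dy+O\Big(\frac{\Theta|\Sigma|}{\log(1/\tau)}\Big).
\end{equation}

\smallskip\noindent\textbf{Flattening the surface.}
In the coordinates \eqref{coords}, only $|u|\lesssim\rho$ contributes to \eqref{average}, and the same is true in the definition of $e_B(v(\theta_0))$. For such $u$ and $\theta\in\supp\chi$,
\[
G(y+\theta)=u+v(\theta_0)\cdot\theta+O(\rho^2).
\]
The two functions $s\chi B(G(y+\cdot))$ and $s\chi B(u+v(\theta_0)\cdot\theta)$ have supports of volume $O(\tau\rho^{d-1})$ and Lipschitz constants $O(|s|\tau^{-1.01})$. They differ by $O(|s|\tau^{0.49})$. By \eqref{basic} and Lemma \ref{compare} (3), their values under $\E$ are $O(\Theta\rho^{d-1}\tau^{-0.01})$ and differ by $O(\Theta\rho^{d-1}\tau^{0.2})$.

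The Jacobian in \eqref{coords} is $(1+O(\rho))/|v(\theta_0)|$. So the main term in \eqref{average} equals $\int_\Sigma e_B(v)\,d\sigma+O(\Theta|\Sigma|\tau^{0.2})$.
\end{proof}

\subsection{Summation over the scales}
Let $k_0\ge1000$ be an integer so large that Proposition \ref{local} applies to all $\tau\le2^{-k_0}$. Define
\[
k_{j+1}:=k_j+\lceil k_j/300\rceil,\qquad\tau_j:=2^{-k_j},\qquad B_{i,j}:=Z_{\tau_i}-Z_{\tau_j}\quad(i\le j).
\]
Then $k_{j+2}\le1.01k_j$ and $\sum_j1/k_j\lesssim1/k_0$. The function $B_{i,j}$ is supported in $\{\tau_j/2\le|t|\le\tau_i\}$, has the sign of $t$, is bounded by $\frac12$, and has Lipschitz constant at most $1/\tau_j$.

\begin{prop}\label{sum}
For every $n\ge1$ there is a function $e^*$, not depending on $G$, such that for all admissible $G$ and all measurable $v$ with $|v-\nabla G|\le\tau_n$ on $\Sigma$,
\[
\Big|\E(sB_{0,n}(G))-\int_\Sigma e^*(v)\,d\sigma\Big|\lesssim\frac{\Theta|\Sigma|}{k_0}.
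\]
The implied constant does not depend on $n$, $M$ or $k_0$.
\end{prop}

\begin{proof}
Write $\E_{i,j}=\E(sB_{i,j}(G))$. We apply \eqref{mixed} with
\[
W=sB_{j,j+1}(G),\qquad U=sB_{j+1,j+2}(G),\qquad U'=sB_{0,j}(G).
\]
All weights that occur are bounded by $|s|/2$. Moreover $U$ vanishes for $|G|\ge\tau_{j+1}$, and $U'$ vanishes for $|G|\le\tau_j/2$. Lemma \ref{logcut} with $\kappa=1$ and $A=|\Sigma|$, together with Lemma \ref{compare} (4), gives
\[
\E_{0,j+2}-\E_{0,j+1}=\E_{j,j+2}-\E_{j,j+1}+O(\Theta|\Sigma|/k_j).
\]
Summing over $j$,
\[
\E_{0,n}=\E_{0,1}+\sum_{j=0}^{n-2}\big(\E_{j,j+2}-\E_{j,j+1}\big)+O(\Theta|\Sigma|/k_0).
\]
Proposition \ref{local} applies to $\E_{j,j+1}$ and $\E_{j,j+2}$ with $\tau=\tau_j$, and the errors are $O(\Theta|\Sigma|/k_j)$. We take for $e^*$ the same linear combination of the functions $e_{B_{i,j}}$.
\end{proof}

\subsection{Comparison with hyperplanes and the remaining scales}

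\begin{proof}[Proof of Theorem \ref{main} (1)]
We may assume that $\Sigma_H:=\{H=0\}\subset\T^d$ is not empty. By Assumption 2, we can choose $c=c(H)$ so that the periodic extension of $H$ is admissible on every $\T_M$ and $2c\le|\nabla H|\le1/(2c)$ on $\Sigma_H$. From now on constants depend on $H$.

Fix $n$. Choose a measurable function $v$ on $\Sigma_H$ with $|v-\nabla H|\le\tau_n$ that takes finitely many values, each a positive multiple of a primitive integer vector. For such a value $v$, with primitive vector $q$, define on $\T_M$
\[
G_v(\theta):=\frac{M|v|}{|q|}\,\phi,\qquad\text{where }\phi\in[-\pi,\pi),\quad\phi\equiv\frac{q\cdot\theta}M\pmod{2\pi}.
\]
We take $M$ so large that $M|v|/|q|\ge1$ for all these values. Then each $G_v$ is admissible, with gradient $v$ near its zero set. That zero set has area $|q|(2\pi M)^{d-1}$.

The function $sB_{0,n}(G_v)$ depends only on $\phi$, and is of the form treated in \eqref{annulus}. So its value under $\E$ is a sum of one-dimensional terms over the lines in direction $q$. The total number of blocks of $X^M$ on these lines is $|(X^M+q)\setminus X^M|\lesssim|q|M^{d-1}P$. Hence
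\[
|\E(sB_{0,n}(G_v))|\lesssim|\Sigma_{G_v}|\,P\,\omega(s).
\]
Proposition \ref{sum} for $G_v$ now gives $|e^*(v)|\lesssim P\omega(s)+\Theta/k_0$.

Next we apply Proposition \ref{sum} to the periodic extension of $H$, whose zero set has area $M^d|\Sigma_H|$. By \eqref{periodic},
\[
|\E_X(sB_{0,n}(H))|\lesssim P\omega(s)+\Theta/k_0 .
\]
This bound no longer involves $M$. Letting $n\to\infty$, we obtain
\begin{equation}\label{fine}
|\E_X(sZ_{\tau_0}(H))|\lesssim P\omega(s)+\Theta/k_0 .
\end{equation}

It remains to add the coarse part $Y(H)$, where $Y:=\frac12\sgn-Z_{\tau_0}$. Here we avoid the factor $e^{|s|}$. For a pair $(\theta,\varphi)$ put
\[
R:=|H(\theta)|+|H(\varphi)|,\qquad\gamma:=|\Delta H|/R .
\]
Apply Lemma \ref{rank} to $f=H-i\delta$ and $g=H+i\delta$. By Assumption 1, its right-hand side is $O(P)$. For $\delta/2<R\le\delta$ we have $|\Delta(f/g)|\ge|\Delta H|/\delta\ge\gamma/2$. So for all $W$ and all $\delta>0$
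\begin{equation}\label{shell}
\int_{\delta/2<R\le\delta}\gamma^2\,d\mu_W\lesssim P .
\end{equation}
The functions $Y$ and $Z_{\tau_0}$ are bounded and have derivatives $O(1/|t|)$ for $t\ne0$. Hence $|\Delta Y(H)|\lesssim\gamma$ and $|\Delta Z_{\tau_0}(H)|\lesssim\gamma$. Also $\Delta Y(H)=0$ unless $R>\tau_0/2$.

Summing \eqref{shell} over $O(k_0)$ dyadic values of $\delta$, we find that $\Var_W(Y(H))$ and $\Cov_W(Y(H),Z_{\tau_0}(H))$ are $O(k_0P)$ for all $W$. By \eqref{mixed} and \eqref{fine},
\[
|\E_X(\tfrac s2\sgn H)|\lesssim Ps^2\big(\log(2+|s|)+e^{|s|}/k_0+k_0\big).
\]
We choose $k_0$ comparable to $e^{|s|/2}$, subject to the fixed lower bound above. Since $1_\Gamma=\frac12-\frac12\sgn H$ a.e., this proves $|\mathcal R_X(-s)|\lesssim Ps^2e^{|s|/2}$.
\end{proof}

\section{Proofs of Theorem \ref{blocks} and Corollaries \ref{corW}, \ref{corLW}, \ref{corB}}\label{rest}

\begin{proof}[Proof of Theorem \ref{blocks}]
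We combine Lemma \ref{cauchy} with the localization method of Basor \cite{Basor}. For the standard facts on trace ideals used below, see \cite{Simon}.

\smallskip\noindent\textbf{One jump.}
For a summable sequence $(g_k)_{k\ge1}$ let $c_g(X):=\sum_{x\in X,\,y\notin X}g_{|x-y|}$. We claim that
\begin{equation}\label{cut}
c_g(X)=-\sum_{i<j}\epsilon_i\epsilon_j\,c_g([x_i,x_j)).
\end{equation}
By linearity it suffices to let $g$ be the indicator of one value $k$. Then $c_g(X)=\|1_X-1_{X+k}\|^2=\|\sum_j\epsilon_jf_j\|^2$ with $f_j=1_{[x_j,x_j+k)}\in\ell^2(\Z)$. As $\sum_j\epsilon_j=0$, this equals $-\sum_{i<j}\epsilon_i\epsilon_j\|f_i-f_j\|^2$, which is \eqref{cut}. We also have
\begin{equation}\label{count}
-\sum_{i<j}\epsilon_i\epsilon_j=p,\qquad-\sum_{i<j}\epsilon_i\epsilon_j(x_j-x_i)=|X| .
\end{equation}
For $g_k=\log(1-\beta^2/k^2)$,
\[
\tfrac12c_g([0,n))=\sum_{k\geq1}\min(k,n)g_k=-\beta^2\log n+c(\beta)+o(1)
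\]
with a constant $c(\beta)$. By Lemma \ref{cauchy}, \eqref{cut} and \eqref{count},
\begin{equation}\label{pure}
D_X(e^{i\beta\psi})\sim\exp\big(-\beta^2\Lambda(X)+p\,c(\beta)\big).
\end{equation}
Translating the symbol does not change the determinant.

\smallskip\noindent\textbf{Factorization.}
We may assume $\hat b(0)=0$. Let $\mathcal W$ be the algebra of functions with $\hat f(k)=O((1+|k|)^{-2})$. It contains $b$ and is closed under exponentiation. Write $b=b_++b_-$ according to the sign of the frequencies. Then $a=a_1\cdots a_n$, where we list first $N$ copies each of $e^{b_+/N}$ and $e^{b_-/N}$, and then the $m$ pure jumps. For large $N$, every factor has real part bounded below by a positive constant. For the non-jump factors $T_X(a_i)$ is triangular with unit diagonal, so $D_X(a_i)=1$.

We identify a symbol with its convolution operator on $\ell^2(\Z)$. For a coordinate projection $Q$, let $Q^\perp=1-Q$ and $f_Q:=Q^\perp+QfQ$. The operators $(a_i)_Q$ have inverses bounded uniformly in $Q$. Put
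\[
\mathcal K(Q):=\big((a_1)_Q\cdots(a_n)_Q\big)^{-1}a_Q-1 .
\]
If $Q$ is the projection onto $\ell^2(X)$, then $D_X(a)=\det(1+\mathcal K(Q))\prod_iD_X(a_i)$.

We expand $\mathcal K(Q)$ by applying the identity $(fg)_Q-f_Qg_Q=QfQ^\perp gQ$ with $f=a_i$ and $g=a_{i+1}\cdots a_n$. If $f\in\mathcal W$, the right side is $[Q,f]Q^\perp gQ$. If $f$ is a pure jump, take a smooth $\chi$ that equals $1$ near this jump and $0$ near the others. Then
\[
QfQ^\perp gQ=[Q,f(1-\chi)]Q^\perp gQ+Qf[Q,\chi]gQ+QfQ^\perp[\chi g,Q],
\]
and $f(1-\chi)$, $\chi$ and $\chi g$ are smooth. So we have a finite sum
\[
\mathcal K(Q)=\sum_\nu A_\nu(Q)\,[f_\nu,Q]\,A'_\nu(Q),\qquad f_\nu\in\mathcal W,
\]
where $A_\nu$ and $A_\nu'$ are fixed polynomials in $Q$, convolution operators and the inverses $(a_i)_Q^{-1}$.

\smallskip\noindent\textbf{Localization at the end points.}
Let $\Pi_+$ project onto $\{x\ge0\}$ and let $\Pi_-=1-\Pi_+$. For $f\in\mathcal W$, the row of $[f,\Pi_\pm]$ with index $x$ has norm $O((1+|x|)^{-3/2})$. So this commutator is of trace class.

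Let $Q$ be the projection onto $\ell^2(X)$, let $R_j$ be the shift by $x_j$, and put $Q_j=R_j^*QR_j$. From $Q=\sum_j\epsilon_jR_j\Pi_+R_j^*$ we get
\[
\mathcal K(Q)=\sum_jR_j\Big(\sum_\nu A_\nu(Q_j)\,[f_\nu,\Pi_{\epsilon_j}]\,A'_\nu(Q_j)\Big)R_j^* .
\]
As $\ell(X)\to\infty$, $Q_j\to\Pi_{\epsilon_j}$ strongly. Hence $A_\nu(Q_j)$, $A'_\nu(Q_j)$ and their adjoints converge strongly, and the inner sum tends to $\mathcal K(\Pi_{\epsilon_j})$ in trace norm. For $i\ne j$ we have $R_i^*R_j\to0$ weakly, so the product of two different summands tends to $0$ in trace norm. By continuity and multiplicativity of the determinant,
\[
\det(1+\mathcal K(Q))\to\kappa^p,\qquad\kappa:=\det(1+\mathcal K(\Pi_+))\det(1+\mathcal K(\Pi_-)).
\]
The Toeplitz operators $a_{\Pi_\pm}$ are Fredholm of index $0$, since $\mathcal K(\Pi_\pm)$ is compact. By Coburn's lemma (a Toeplitz operator with nonzero symbol, or else its adjoint, is injective \cite{BS}), they are invertible. So $\kappa\ne0$.

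Together with \eqref{pure}, this gives the first relation of the theorem, with $E(a)=\kappa\prod_re^{c(\beta_r)}$. The second follows from the first, applied with $p=1$, and \eqref{count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corW}]
Write $c_h=|\widehat{1_\Gamma}(h)|^2$. By Parseval's identity and the smoothness of $\partial\Gamma$,
\begin{equation}\label{pars}
\sum_hc_h(1-\cos h\cdot\xi)=\frac{|(\Gamma+\xi)\setminus\Gamma|}{(2\pi)^d}=\frac1{2(2\pi)^d}\int_{\partial\Gamma}|\xi\cdot\nu|\,d\sigma+O(|\xi|^2).
\end{equation}
Averaging over $|\xi|\le1/L$ shows that $\sum_hc_h\min(1,|h|^2/L^2)\lesssim1/L$.

Let $\phi_L(u)=\frac2\pi\int_{1/L}^1(1-\cos tu)t^{-2}dt$. Then $\phi_L(u)=|u|+O(1+u^2/L)$ and $\phi_L=O(L)$. For our domains, $|(\Omega+u)\setminus\Omega|=\frac12\int_{\partial\Omega}|u\cdot n|\,d\sigma+O(|u|^2)$, and replacing volumes by numbers of lattice points costs $O(L^{d-1})$. So $X=L\Omega\cap\Z^d$ satisfies, for all $h\in\Z^d$,
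\[
|(X+h)\setminus X|=\frac{L^{d-1}}2\int_{\partial\Omega}\phi_L(h\cdot n)\,d\sigma+O\big(L^{d-1}+L^d\min(1,|h|^2/L^2)\big).
\]
We insert this in \eqref{var} and use \eqref{pars} with $\xi=tn$. The result is
\[
V(X)=\frac{L^{d-1}\log L}{(2\pi)^{d+1}}\int_{\partial\Omega}\int_{\partial\Gamma}|n\cdot\nu|\,d\sigma\,d\sigma+O(L^{d-1}).
\]
As $|\partial X|=O(L^{d-1})$, Theorem \ref{main} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corLW}]
The first claim is immediate. For the second, let $\pi_\infty$ be a weak limit point of the probability measures $V(X)^{-1}\sum_\lambda\lambda(1-\lambda)\delta_\lambda$, where $\lambda$ runs over the eigenvalues. By Theorem \ref{main}, for all real $s$,
\[
\int\frac{\log(1-\lambda+\lambda e^s)-\lambda s}{\lambda(1-\lambda)}\,d\pi_\infty(\lambda)=\frac{s^2}2,
\]
where the integrand extends continuously to $[0,1]$.

Let $\kappa_n(\lambda)$ be the $n$-th cumulant of the Bernoulli law, so that $\kappa_1=\lambda$ and $\kappa_{n+1}=\lambda(1-\lambda)\kappa_n'$. Expanding at $s=0$ gives $\int\kappa_n'\,d\pi_\infty=1$ for $n=1$ and $\int\kappa_n'\,d\pi_\infty=0$ for $n\ge2$. Lebesgue measure satisfies the same equations, and $\kappa_n'$ has degree exactly $n-1$. So $\pi_\infty$ is Lebesgue measure on $[0,1]$. Integrating $1/(\lambda(1-\lambda))$ over $[\alpha,\beta]$ gives the claim.
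\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
For $s\in\R$ let $W_s=\log(1-g+e^sg)$. This step function has jumps of size at most $|s|$ at the discontinuities $\theta_r$ of $g$. Hence
\[
W_s=\hat W_s(0)+\sum_ry_r(s)\psi(\cdot-\theta_r),\qquad y_r(s)\in\R,\quad|y_r(s)|\le\frac{|s|}{2\pi}.
\]
By Theorem \ref{blocks} with $i\beta_r=y_r(s)$,
\[
r_X(s):=\log D_X(e^{W_s})-|X|\hat W_s(0)-\Lambda(X)\sum_ry_r(s)^2\to p\log E(e^{W_s}).
\]
By \eqref{cut}, $\Var_0(\psi)=\sum_{x\in X,\,y\notin X}(x-y)^{-2}=2\Lambda(X)+O(p^2)$. Lemma \ref{separated} and the covariance bound in its proof therefore give $|r_X(s)|\le C(g,p)\,\omega(s)$.

By \eqref{rep},
\[
\tr\h(T_X(g))=\frac{|X|}{2\pi}\int_\T\h(g)\,d\theta+\int_\R\frac{\Lambda(X)\sum_ry_r(s)^2+r_X(s)}{4\sinh^2(s/2)}\,ds .
\]
Dominated convergence proves the expansion, with
\[
B(g)=\int_\R\frac{\sum_ry_r(s)^2}{4\sinh^2(s/2)}\,ds,\qquad\Upsilon(g)=\int_\R\frac{\log E(e^{W_s})}{4\sinh^2(s/2)}\,ds .
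\]
For the indicator of $m$ separated arcs there are $2m$ jumps with $|y_r(s)|=|s|/2\pi$, and each contributes $1/6$ to $B(g)$.
\end{proof}

\end{document}
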